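\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Neumann inequality for balanced annuli]{A short proof of the Neumann isoperimetric inequality for balanced doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Provenzano and Savo have shown that, among balanced doubly connected domains of $\mathbb S^2$, $\mathbb R^2$ or $\mathbb H^2$ with given area and given area of the hole, the round annulus is the only maximiser of the first positive Neumann eigenvalue. We give a short proof of this theorem, including the equality case. We embed the domain conformally in the round annulus and pull back an eigenfunction. For a suitable position of the embedding, the Dirichlet energy does not increase and the $L^2$ norm does not decrease.
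\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $M_K$ stand for $\mathbb H^2$, $\mathbb R^2$ or $\mathbb S^2$, according as the curvature $K$ is $-1$, $0$ or $1$. The first positive Neumann eigenvalue of a smooth bounded domain $\Omega\subset M_K$ is
\begin{equation}\label{rayleigh}
\mu_2(\Omega)=\min\left\{\frac{\int_\Omega|du|^2}{\int_\Omega|u|^2}\ :\ 0\neq u\in H^1(\Omega;\mathbb C),\ \int_\Omega u=0\right\}.
\end{equation}

Among simply connected domains of given area, $\mu_2$ is largest for the geodesic disk. Szeg\H{o} \cite{Sz} proved this in the plane, using a conformal map to transplant the eigenfunctions of the disk. Bandle \cite{Ba} carried the method over to $\mathbb H^2$ and to spherical domains of area at most $2\pi$. On the sphere, Langford and Laugesen \cite{LL} reached $16/17$ of the total area, and Provenzano and Savo \cite{PS1} removed the restriction altogether.

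\smallskip

For symmetric domains with a hole, the method of Weinberger \cite{We} gives a comparison with a concentric shell whose inner ball fits inside the hole; see \cite{ABD,AV}. In \cite{PS2}, Provenzano and Savo obtained a comparison in which only the area of the hole enters. Their result needs two definitions. Let $\Omega\subset M_K$ be a smooth bounded doubly connected domain, and let $\omega_1,\omega_2$ be the components of $M_K\setminus\overline\Omega$, labelled so that $|\omega_1|\leq|\omega_2|$.

\begin{defn}\label{def_bal}
The domain $\Omega$ is {\it balanced} if it has global conformal coordinates $(z,\theta)\in(-L,L)\times\mathbb S^1$ in which the metric $\rho^2(dz^2+d\theta^2)$ satisfies
\begin{equation}\label{balanced}
\int_0^{2\pi}\rho^2(z,\theta)e^{i\theta}\,d\theta=0\qquad\text{for every }z\in(-L,L).
\end{equation}
\end{defn}

\begin{defn}
We write $\Omega^\star$ for the region between two concentric geodesic circles of $M_K$ which enclose disks of areas $|\omega_1|$ and $|\omega_1|+|\Omega|$.
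\end{defn}

The purpose of this note is a new proof of the following result, which is \cite[Theorem 1.6]{PS2}.

\begin{thm}[Provenzano--Savo]\label{main}
Every balanced, bounded doubly connected domain $\Omega\subset M_K$ satisfies
$$
\mu_2(\Omega)\leq\mu_2(\Omega^\star),
$$
and the two sides are equal exactly when $\Omega$ and $\Omega^\star$ are congruent.
\end{thm}

The proof in \cite{PS2} passes to a magnetic Laplacian and attaches a Sturm--Liouville problem to $\Omega$. It then deforms this problem into the one attached to $\Omega^\star$, differentiates the eigenvalue by the Feynman--Hellmann formula, and finds the sign of the derivative from a Riccati equation. For a related problem on simply connected surfaces, Liu, Long and Zou \cite{LLZ} compare the one-dimensional problems through positive integral kernels instead.

We need neither an auxiliary eigenvalue problem on $\Omega$ nor a comparison of operators, because we return to Szeg\H{o}'s transplantation. Conformally, $\Omega$ is a cylinder no longer than $\Omega^\star$, so we can place it inside $\Omega^\star$ and restrict an eigenfunction of $\Omega^\star$ to it. Restriction can only lower the energy. On the sphere the radial profile of the eigenfunction need not be monotone, but it has a single peak. We slide the short cylinder along the long one until the circle at the peak encloses the same area in both geometries. Every other circle then lies at least as close to the peak as its equal-area counterpart, so the $L^2$ norm can only go up.

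\smallskip

This choice of embedding is, to our knowledge, the new point. The other ingredients are known. The length--area estimate of Theorem \ref{area} goes back to Carleman \cite{Ca} in the plane; it is equivalent to the inequality in \cite[Lemma 3.2]{PS2}, and it is read as a contraction of distances in \cite{LLZ}. The use of \eqref{balanced} for orthogonality is that of \cite{PS2}. Radial modes are handled by a classical differentiation argument, also used in \cite{PS2}, and single-peaked profiles on large spherical caps appear in \cite{LL}. We prove all that we use, apart from textbook facts and the isoperimetric inequality in $M_K$.

\smallskip

{\bf Organization of the paper.} Section \ref{sec_facts} fixes coordinates and notation. In Section \ref{sec_main} we deduce Theorem \ref{main} from two elementary statements, Theorems \ref{profile} and \ref{area}, whose proofs occupy Sections \ref{sec_profile} and \ref{sec_area}.

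\section{A few facts on cylindrical coordinates}\label{sec_facts}

\subsection{The round annulus}
Write the metric of $M_K$ as $4|d\zeta|^2/(1+K|\zeta|^2)^2$, with the centre of $\Omega^\star$ at $\zeta=0$, and put $\zeta=e^{s+i\theta}$. The metric becomes
$$
\sigma(s)^2(ds^2+d\theta^2),\qquad \frac1{\sigma(s)}=\frac{e^{-s}+Ke^{s}}{2},
$$
where $s\in\mathbb R$ if $K\geq0$ and $s<0$ if $K=-1$. Note that
\begin{equation}\label{convex}
(1/\sigma)''=1/\sigma>0.
\end{equation}
The geodesic circle with coordinate $s$ has length $2\pi\sigma(s)$ and encloses a disk of area $b(s)$, where $b'=2\pi\sigma^2$. Thus $\Omega^\star=\{s_1<s<s_2\}$, with
$$
b(s_1)=|\omega_1|,\qquad b(s_2)=|\omega_1|+|\Omega|.
$$
The isoperimetric inequality (see \cite{Os}) says that a bounded domain $D\subset M_K$ whose boundary is a smooth simple closed curve has perimeter at least that of the geodesic disk of the same area. In our notation,
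\begin{equation}\label{isop}
|D|=b(s)\quad\Longrightarrow\quad|\partial D|\geq2\pi\sigma(s).
\end{equation}

\subsection{The radial profile}
Set
\begin{equation}\label{lambda}
\lambda=\min_{0\neq f\in H^1(s_1,s_2)}\frac{\int_{s_1}^{s_2}(f'^2+f^2)\,ds}{\int_{s_1}^{s_2}f^2\sigma^2\,ds}>0.
\end{equation}
This is the first eigenvalue of a regular Sturm--Liouville problem. It has a minimiser $v$ which is smooth and positive on $[s_1,s_2]$ and satisfies
\begin{equation}\label{ode}
v''=(1-\lambda\sigma^2)v,\qquad v'(s_1)=v'(s_2)=0.
\end{equation}
We normalise it by $\int_{s_1}^{s_2}v^2\sigma^2\,ds=1$.

\subsection{Matching circles by area}
Identify $\Omega$ with the cylinder of Definition \ref{def_bal}. Replacing $z$ by $-z$ if necessary, which preserves \eqref{balanced}, we may assume that the end $z=-L$ is adjacent to $\omega_1$. For $|z|<L$, the curve $\{z\}\times\mathbb S^1$ is then the boundary of the bounded domain $D_z=\overline{\omega_1}\cup\big((-L,z)\times\mathbb S^1\big)$. Define $\phi(z)$ by
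\begin{equation}\label{phi}
b(\phi(z))=|D_z|=|\omega_1|+\int_{-L}^z\int_0^{2\pi}\rho^2(t,\theta)\,d\theta\,dt.
\end{equation}
Then $\phi$ is smooth on $(-L,L)$ and extends to an increasing homeomorphism of $[-L,L]$ onto $[s_1,s_2]$. Differentiating \eqref{phi} gives
\begin{equation}\label{mass}
\int_0^{2\pi}\rho^2(z,\theta)\,d\theta=2\pi\sigma(\phi(z))^2\phi'(z).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec_main}

We use one statement about $\Omega^\star$ and one about $\Omega$.

\begin{thm}\label{profile}
With $\lambda$ and $v$ as above:
\begin{enumerate}[i)]
\item $\lambda\leq\mu_2(\Omega^\star)$;
\item there is $s_0\in[s_1,s_2]$ such that $v$ is non-decreasing on $[s_1,s_0]$ and non-increasing on $[s_0,s_2]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{area}
We have $\phi'\geq1$ on $(-L,L)$. If $\phi'(z)=1$, then $\rho(z,\theta)=\sigma(\phi(z))$ for all $\theta$.
\end{thm}

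Let $z_0=\phi^{-1}(s_0)$, and let $\tau(z)=s_0+z-z_0$ be the translation which agrees with $\phi$ at $z_0$. Since $\phi'\geq1$, the point $\tau(z)$ lies between $s_0$ and $\phi(z)$ for every $z\in[-L,L]$. By Theorem \ref{profile} ii), it follows that
\begin{equation}\label{key}
\tau(z)\in[s_1,s_2]\qquad\text{and}\qquad v(\tau(z))\geq v(\phi(z))>0.
\end{equation}
Our test function is
$$
u(z,\theta)=v(\tau(z))\,e^{i\theta}.
$$
It is smooth and bounded on $\Omega$, and $\int_\Omega u=0$ by \eqref{balanced}. The Dirichlet integral is conformally invariant, so
$$
\int_\Omega|du|^2=2\pi\int_{\tau(-L)}^{\tau(L)}(v'^2+v^2)\,ds,
$$
and in particular $u\in H^1(\Omega;\mathbb C)$. By \eqref{mass} and \eqref{key},
$$
\int_\Omega|u|^2\geq2\pi\int_{-L}^{L}v(\phi(z))^2\sigma(\phi(z))^2\phi'(z)\,dz=2\pi\int_{s_1}^{s_2}v^2\sigma^2\,ds=2\pi.
$$
Hence \eqref{rayleigh} and Theorem \ref{profile} i) give
$$
\mu_2(\Omega)\leq\int_{\tau(-L)}^{\tau(L)}(v'^2+v^2)\,ds\leq\int_{s_1}^{s_2}(v'^2+v^2)\,ds=\lambda\leq\mu_2(\Omega^\star).
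$$

Suppose that $\mu_2(\Omega)=\mu_2(\Omega^\star)$. As $v>0$, the two intervals of integration in the last line coincide, so $2L=s_2-s_1=\int_{-L}^L\phi'$. This forces $\phi'\equiv1$, and Theorem \ref{area} shows that $(z,\theta)\mapsto(\phi(z),\theta)$ is an isometry of $\Omega$ onto $\Omega^\star$. Some isometry of $M_K$ agrees with this map to first order at one point, and hence on all of the connected set $\Omega$. So $\Omega$ and $\Omega^\star$ are congruent. Conversely, congruent domains have the same spectrum. \qed

\section{Proof of Theorem \ref{profile}}\label{sec_profile}

i) Put $\mu=\mu_2(\Omega^\star)>0$. By separation of variables, there are $k\in\mathbb Z$ and a real function $w\not\equiv0$ with
$$
w''=(k^2-\mu\sigma^2)w,\qquad w'(s_1)=w'(s_2)=0.
$$
If $k\neq0$, then $\int(w'^2+w^2)\leq\int(w'^2+k^2w^2)=\mu\int w^2\sigma^2$, so $\lambda\leq\mu$ by \eqref{lambda}.

If $k=0$, then $w$ is not constant, so $h=w'/\sigma$ is not identically zero. It vanishes at $s_1$ and $s_2$, and by \eqref{convex},
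$$
h'=(1/\sigma)'w'-\mu\sigma w,\qquad h''=(1/\sigma)''w'-\mu\sigma w'=(1-\mu\sigma^2)h.
$$
Thus $\int(h'^2+h^2)=\mu\int h^2\sigma^2$, and again $\lambda\leq\mu$.

\smallskip

ii) By \eqref{ode}, $v''\leq0$ exactly where $1/\sigma\leq\sqrt\lambda$. This subset of $[s_1,s_2]$ is non-empty, because $v'(s_1)=v'(s_2)$. It is an interval $[\alpha,\beta]$, because $1/\sigma$ is convex. So $v'$ starts from $0$, increases on $[s_1,\alpha]$, is non-increasing on $[\alpha,\beta]$, and increases to $0$ on $[\beta,s_2]$; any of these intervals may be a single point. In particular $v'(\alpha)\geq0\geq v'(\beta)$. Choose $s_0\in[\alpha,\beta]$ with $v'(s_0)=0$. Then $v'\geq0$ on $[s_1,s_0]$ and $v'\leq0$ on $[s_0,s_2]$. \qed

\section{Proof of Theorem \ref{area}}\label{sec_area}

The domain $D_z$ has area $b(\phi(z))$ and perimeter $\int_0^{2\pi}\rho(z,\theta)\,d\theta$. By \eqref{isop}, the Cauchy--Schwarz inequality and \eqref{mass},
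$$
\big(2\pi\sigma(\phi(z))\big)^2\leq\left(\int_0^{2\pi}\rho(z,\theta)\,d\theta\right)^2\leq2\pi\int_0^{2\pi}\rho^2(z,\theta)\,d\theta=\big(2\pi\sigma(\phi(z))\big)^2\phi'(z).
$$
Hence $\phi'(z)\geq1$. If $\phi'(z)=1$, both inequalities are equalities. The second then makes $\rho(z,\cdot)$ constant, and the first identifies the constant as $\sigma(\phi(z))$. \qed

\end{document}
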